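\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\alt}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{The Thurston polytope of four-stranded pretzel links\\ without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Licata's description of the dual Thurston polytope of the pretzel links $P(-2r_1-1,2q_1,-2q_2,2r_2+1)$. The norm is bounded above by adding a few small surfaces in the complement of an augmented link, and below by one determinant computed from an explicit $2\times2$ representation. The two bounds agree.
\end{abstract}

\section{Introduction}

The Thurston norm of a link records how complicated a surface must be in each homology class of the link exterior. For a link with two components, this information is equivalent to a polygon in the plane, the dual Thurston polytope $B_T^*$. Our subject is the family
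\[
P_{q_1,r_1,q_2,r_2}=P(-2r_1-1,\,2q_1,\,-2q_2,\,2r_2+1),\qquad q_i,r_i\in\Z^+ .
\]
Each of these links has an unknotted component $U$ and a knotted component $K$. Orient them so that the two strands of every twist column are parallel, and take the meridians of $U$ and $K$ to be $(1,0)$ and $(0,1)$ in first homology. (Reversing one component reflects the polygon in a coordinate axis.) Write $q_B,q_S$ for the larger and smaller of $q_1,q_2$, define $r_B,r_S$ likewise, and abbreviate $P_{q,r,q,r}$ to $P_{q,r}$.

\begin{theorem}[Licata \cite{L}]\label{thm:main}
$B_T^*(P_{q_1,r_1,q_2,r_2})$ is the convex hull of $\pm p_1$, $\pm p_2$, $\pm p_3$, $\pm p_4$, where
\[
\begin{array}{l}
p_1=(q_B-q_S-1,\ 2r_1+2r_2+q_B-q_S-1),\\
p_2=(q_1+q_2-3,\ 2r_B-2r_S+q_1+q_2-3),\\
p_3=(q_1+q_2-1,\ 2r_B-2r_S+q_1+q_2-3),\\
p_4=(q_1+q_2-1,\ -2r_1-2r_2+q_1+q_2-1),
\end{array}
\]
and $\pm p_2$ are left out when $q_1+q_2=2$. For $P_{q,r}$ these four points are $(-1,4r-1)$, $(2q-3,2q-3)$, $(2q-1,2q-3)$ and $(2q-1,2q-4r-1)$.
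\end{theorem}

McMullen's bound \cite{M} from the Alexander polynomial cannot give this result, because that polynomial is zero for $P_{q,r}$ \cite{L}. Licata's proof, the only earlier one we know, rests on the detection of the Thurston norm by link Floer homology \cite{OS,N}. It requires two families of Heegaard diagrams, an analysis of holomorphic discs, and a separate treatment of $r_1=r_2$. More recently, Cigna \cite{C} has used sutured manifold hierarchies to find the norm for many three-stranded pretzel links.

Projecting the polygon to the coordinate axes recovers a further statement from \cite{L}.

\begin{corollary}
The least complexity of a spanning surface is $q_1+q_2-1$ for $U$, and
$\max\{2r_1+2r_2+q_B-q_S-1,\ 2r_B-2r_S+q_1+q_2-3\}$ for $K$.
\end{corollary}

We prove Theorem~\ref{thm:main} by establishing a closed formula for the norm, Equation~\eqref{eq:nu}. Its main feature is a minimum over the four columns. In the upper bound, the minimum counts how often four twice-punctured discs can be traded for one four-holed sphere. In the lower bound, it is the order of vanishing of a sum of four matrices. Beyond the fact that the Thurston norm is a seminorm, the only substantial result we quote is the Friedl--Kim inequality \cite{FK}, whose proof uses only classical algebraic topology.

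The tools themselves are not new. Crossing circles are a standard device (see \cite{FKP}), and regluing a twice-punctured disc by a half-turn goes back to Adams \cite{A}. The effect of Dehn filling on the norm is studied in depth in \cite{BT}; we need only the easy inequality. Our matrices come from the parabolic representations of two-bridge knots \cite{R}, and twisted Alexander polynomials of $SL_2$ representations have been used to compute genus and norm for other families in \cite{AD,MT}.

Sections 2 and 3 set up the norm and the links. Section 4 builds the surfaces, Section 5 states the Friedl--Kim inequality, and Section 6 computes the determinant and completes the proof.

\section{The Thurston norm}

Let $M$ be the exterior of a link in $S^3$. A properly embedded oriented surface $S\subset M$ is dual to a class $[S]\in H^1(M;\Z)$, and such a class is determined by its values on the meridians. The \emph{complexity} $\chi_-(S)$ is the sum of $\max\{0,-\chi\}$ over the components of $S$, and $\|\phi\|_T$ is the least complexity of a surface dual to $\phi$. By \cite{T}, this function extends to a seminorm on $H^1(M;\R)$. We call it \emph{nondegenerate} if it vanishes only at $0$. The dual polytope $B_T^*\subset H_1(M;\R)$ is the compact convex set characterized by
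\[
\|\phi\|_T=\max\{\phi(p): p\in B_T^*\}\quad\text{for all }\phi .
\]

\begin{lemma}\label{lem:fill}
Suppose that the norm of $M$ is nondegenerate. Let $M'$ be obtained from $M$ by removing tubes around disjoint closed curves $c_i$, and let $\phi'$ be the restriction to $M'$ of $\phi\in H^1(M;\Z)$. Then
\[
\|\phi\|_T\le\|\phi'\|_T-\sum_i|\phi(c_i)| .
\]
\end{lemma}

\begin{proof}
Take a surface of least complexity dual to $\phi'$. On each tube, cap off its inessential boundary curves, and join adjacent oppositely oriented ones by annuli. Neither step increases $\chi_-$. Since $\phi'$ vanishes on the meridian of $c_i$, what remains on the $i$th tube is $|\phi(c_i)|$ coherently oriented meridians. Capping these with discs gives a surface in $M$ dual to $\phi$. A component that receives a cap has nonzero intersection number with some $c_i$, so by nondegeneracy its Euler characteristic is still negative. Each cap therefore lowers $\chi_-$ by one.
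\end{proof}

\section{Pretzel links}

From now on $M$ is the exterior of $L=P_{q_1,r_1,q_2,r_2}$, and
\[
(n_1,n_2,n_3,n_4)=(2r_1+1,\,2q_1,\,2q_2,\,2r_2+1),\quad m=q_1+q_2,\quad R=r_1+r_2 .
\]
Draw $L$ on a sphere, with its four columns running north--south and placed cyclically around the equator. The regions of the diagram are the two polar regions, the bigons inside the columns, and four side regions $\Omega_0,\dots,\Omega_3$, with column $i$ between $\Omega_{i-1}$ and $\Omega_i$ (indices mod $4$). The component $U$ passes through the two bridges bordering $\Omega_2$. Our orientation directs the columns alternately north and south, and the handedness of their crossings alternates as well.

Write $\alt{v,v'}{n}$ for the alternating word $vv'v\cdots$ of length $n$.

\begin{lemma}\label{lem:group}
The group $\pi_1(M)$ is generated by meridians $x,y,z$ of $K$, a meridian $u$ of $U$, and an element $w$, subject to the four relations
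\[
\alt{v_i,v_i'}{n_i}\,\alt{v_i',v_i}{n_i}^{-1}=w ,
\]
where $(v_i,v_i')=(x,y),\ (u,y),\ (u,z),\ (x,z)$ for $i=1,2,3,4$. The four meridians are either all positive or all negative.
\end{lemma}

\begin{proof}
We use the Dehn presentation. It has a generator for each region, one of which is set equal to $1$. Regions $A,B$ on opposite sides of an arc give a meridian $AB^{-1}$, and each crossing equates the two such expressions for its overstrand.

Label the north polar region $1$, the south polar region $w$, and $\Omega_0,\dots,\Omega_3$ by $x,y^{-1},u,z^{-1}$. The four northern bridges point alternately east and west, so $x,y,u,z$ are meridians of the same sign. Since handedness alternates, we may assume (viewing the sphere from the other side if necessary) that in every column the overstrands descend from the side of the region $\Omega_0$ or $\Omega_2$. If $1=w_0,w_1,\dots,w_{n_i}=w$ are the regions met going down column $i$, its crossings then give $v_iw_j^{-1}=w_{j+1}v_i'$. By induction $w_j=\alt{v_i,v_i'}{j}\alt{v_i',v_i}{j}^{-1}$. Now eliminate the bigon generators.
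\end{proof}

As the norm is even, we may take these meridians to be positive. Let $\phi=(a,b)$ be the class with value $a$ on $u$ and $b$ on $x,y,z$; note that $\phi(w)=0$. It is enough to consider $b\ge0$. Put
\[
s=a+b,\qquad a^{\pm}=\max\{0,\pm a\},\qquad
h=(n_1b-a^-,\ q_1s,\ q_2s,\ n_4b-a^-).
\]
We will show that $\|\phi\|_T$ equals
\begin{equation}\label{eq:nu}
\nu(a,b)=
\begin{cases}
(m-1)s+2Rb-2\min_i h_i & \text{if } s\ge0,\\
(m-1)|s|+2Rb & \text{if } s\le0.
\end{cases}
\end{equation}

\section{Surfaces in the link complement}

Let $\Pi$ be an oriented sphere that cuts across the diagram along the equator, meeting $L$ in eight points. Choose disjoint discs $D_1,\dots,D_4\subset\Pi$ so that $D_i$ contains the two points of column $i$. The \emph{crossing circle} $c_i=\partial D_i$ pierces the diagram sphere once in $\Omega_{i-1}$ and once in $\Omega_i$. Because the columns alternate in direction,
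\begin{equation}\label{eq:ci}
\big(\phi(c_1),\phi(c_2),\phi(c_3),\phi(c_4)\big)=\pm(2b,\,-s,\,s,\,-2b).
\end{equation}

Let $M'$ be the exterior of $L\cup c_1\cup\dots\cup c_4$. We write a class in $H^1(M')$ as $(a,b;e_1,\dots,e_4)$, where $e_i$ is its value on the meridian of $c_i$. Thus $\phi$ restricts to $\phi'=(a,b;0,0,0,0)$.

Each twice-punctured disc $D_i$ has complexity $1$, and its class has $e_i=1$ and all other entries zero. The rest of $\Pi$, with reversed orientation, is a four-holed sphere of complexity $2$ in the class $(0,0;1,1,1,1)$. If all $e_i\ge0$, we may use $\min_i e_i$ copies of this sphere and make up the remainder with discs. Hence
\begin{equation}\label{eq:trade}
\|(0,0;e_1,\dots,e_4)\|_T\le\sum_i e_i-2\min_i e_i .
\end{equation}
We need three more surfaces.

\begin{lemma}\label{lem:surf}
For one of the two orientations of $\Pi$, the manifold $M'$ contains connected oriented surfaces with the following classes and complexities:
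\[
\begin{array}{ll}
{[S_U]}=(1,0;\ 0,-q_1,-q_2,0), & \chi_-(S_U)=1,\\
{[S_K]}=(0,1;\ -n_1,-q_1,-q_2,-n_4), & \chi_-(S_K)=3,\\
{[S_A]}=(-1,1;\ 1-n_1,0,0,1-n_4), & \chi_-(S_A)=4.
\end{array}
\]
\end{lemma}

\begin{proof}
We start with surfaces for simpler pretzel links, which carry the same crossing circles and the same orientation convention.

The link $P(0,0,0,0)$ bounds the four flat discs $\Omega_j$, each punctured twice by the crossing circles. For $S_U$ start with $\Omega_2$, and for $S_K$ start with $\Omega_0\cup\Omega_1\cup\Omega_3$.

For $S_A$, first draw only columns 2 and 3, untwisted. This two-component unlink bounds a flat annulus, made of the polar regions and the two columns. One complementary disc is $\Omega_2$. Push a finger of the annulus southward across the other complementary disc until it overlaps the opposite edge. Choosing over or under appropriately, this Reidemeister~II move creates columns 4 and 1 of $P(-1,0,0,1)$. The annulus now covers $\Omega_0$ twice and misses $\Omega_1,\Omega_2,\Omega_3$. So $c_1$ and $c_4$ each puncture it twice, $c_2$ and $c_3$ miss it, and $\chi=-4$. Its two boundary curves are antiparallel in column 2, so we can orient it to have $(a,b)=(-1,1)$.

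Now cut the exterior of the simpler augmented link along each $D_i$ and reglue after $k_i$ half-turns, where $k_i$ is the signed number of crossings missing from column $i$. The result is $M'$. Full turns carry any surface along. An odd $k_i$ occurs only for $S_U$ and $S_K$, with $i=1,4$. There $S_U$ misses $D_i$, while $S_K$ meets $D_i$ in two opposite radial arcs. The half-turn exchanges these arcs and preserves their co-orientations, since the strands are parallel. So each surface reglues to an oriented surface with the same $\chi$ and the same $(a,b)$. The two exchanges join the three pieces of $S_K$ into one.

It remains to find the entries $e_i$. Before twisting they vanish, since the surface meets the tube around $c_i$ in meridians. The surface meets $\partial D_i$ in points whose algebraic number $\ell_i$ is given by \eqref{eq:ci}. As these points revolve through $k_i$ half-turns, they cross a fixed meridian of $c_i$ algebraically $k_i\ell_i/2$ times. Thus $e_i=k_i\ell_i/2$, up to a sign that depends on neither $i$ nor the surface. Here
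\[
(k_i)=(-n_1,n_2,-n_3,n_4)\quad\text{for }S_U,S_K,\qquad
(k_i)=(1-n_1,n_2,-n_3,n_4-1)\quad\text{for }S_A .
\]
Multiplying by \eqref{eq:ci} gives the stated entries up to one common sign, which changes when $\Pi$ is reversed.
\end{proof}

\begin{lemma}\label{lem:upper}
If the norm of $M$ is nondegenerate, then $\|(a,b)\|_T\le\nu(a,b)$ for all $b\ge0$.
\end{lemma}

\begin{proof}
By homogeneity and continuity we may take $a,b\in\Z$. Suppose first that $s\ge0$. Then $b-a^-\ge0$, all $h_i\ge0$, and
\[
\phi'=a^+[S_U]+a^-[S_A]+(b-a^-)[S_K]+(0,0;h).
\]
We have $\sum h_i=(2R+2)b+ms-2a^-$, so the triangle inequality and \eqref{eq:trade} give
\begin{align*}
\|\phi'\|_T&\le a^++4a^-+3(b-a^-)+\textstyle\sum_i h_i-2\min_i h_i\\
&=(m+1)s+(2R+4)b-2\min\nolimits_i h_i .
\end{align*}
By Lemma~\ref{lem:fill} and \eqref{eq:ci} we may subtract $4b+2s$, which leaves $\nu(a,b)$.

In particular $\|(1,0)\|_T\le m-1$ and $\|(-1,1)\|_T\le 2R$. For $s\le0$, apply the triangle inequality to $(a,b)=s(1,0)+b(-1,1)$.
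\end{proof}

\section{Twisted Alexander polynomials}

The degree of a nonzero Laurent polynomial is its highest exponent minus its lowest, and we extend this to quotients by $\deg(f/g)=\deg f-\deg g$. Equivalently, $-\deg f$ is the sum of the orders of $f(t)$ and $f(1/t)$ at $t=0$. For $A\in GL_2(\R)$ and $k\ne0$,
\begin{equation}\label{eq:deg}
\deg\det(1-t^kA)=2|k| .
\end{equation}

Fix a presentation of the group of a link exterior $M$ with one more generator than relators, a class $\phi\in H^1(M;\Z)$, and a representation $\rho\colon\pi_1(M)\to GL_2(\R)$. Form the matrix of Fox derivatives, with a row for each relator and a column for each generator, and evaluate it under $g\mapsto t^{\phi(g)}\rho(g)$. Choose a generator $u$ with $\phi(u)\ne0$, and let $\mathcal F$ be the square block matrix left after deleting its column. Wada's invariant \cite{W} is
\[
W=\frac{\det\mathcal F}{\det\big(1-t^{\phi(u)}\rho(u)\big)} .
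\]

\begin{theorem}[Friedl--Kim {\cite[Theorem 1.1]{FK}}]\label{thm:FK}
If $W\ne0$, then $\|\phi\|_T\ge\frac12\deg W$.
\end{theorem}

The inequality is stated in \cite{FK} for the twisted Reidemeister torsion. For a link exterior, that torsion is the quotient of the first twisted Alexander polynomial by the zeroth \cite[Section 2]{FK}, and this quotient is $W$ up to a unit of $\R[t^{\pm1}]$ \cite[Section 4]{KL}.

\section{Proof of Theorem 1}

We first choose the representation.

\begin{lemma}\label{lem:rep}
There are $X,Y,Z\in SL_2(\R)$ with the following properties.
\begin{enumerate}
\item[(i)] $\alt{X,Y}{n_1}=\alt{Y,X}{n_1}$ and $\alt{X,Z}{n_4}=\alt{Z,X}{n_4}$. Call these matrices $\Gamma_1$ and $\Gamma_4$.
\item[(ii)] $Y^k-Z^k$ is invertible for all $k\ge1$, and $\Gamma_1-\Gamma_4$ is invertible if $n_1=n_4$.
\end{enumerate}
The triple $X^{-1},Y^{-1},Z^{-1}$ has the same properties.
\end{lemma}

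\begin{proof}
For $n=2r+1\ge3$, put $\lambda_n=2\cos(\pi/n)\neq 0$ and
\[
X=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
J_n=\begin{pmatrix}0&-1/\lambda_n\\ \lambda_n&0\end{pmatrix},\quad
Y_n=J_nXJ_n^{-1}=\begin{pmatrix}1&0\\-\lambda_n^2&1\end{pmatrix}.
\]
Then $J_n^2=-1$ and $XY_n=-(XJ_n)^2$. Also $(XJ_n)^n=-1$, since $XJ_n$ has trace $\lambda_n$. Therefore
\[
\alt{X,Y_n}{n}=(-1)^r(XJ_n)^nJ_n^{-1}=(-1)^rJ_n .
\]
Conjugation by $J_n$ exchanges $X$ and $Y_n$, so $\alt{Y_n,X}{n}$ is the same matrix. Hence $Y=Y_{n_1}$ and $Z=XY_{n_4}X^{-1}$ satisfy (i). They are unipotent, so $Y^k-Z^k=k(Y-Z)$, and (ii) follows from
\[
\det(Y-Z)=-\lambda_{n_1}^2\lambda_{n_4}^2,\qquad \det(J_n-XJ_nX^{-1})=-\lambda_n^2 .
\]
For the last assertion, note that inverting $X,Y,Z$ inverts $\Gamma_1$ and $\Gamma_4$, and that $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$.
\end{proof}

By (i) and Lemma~\ref{lem:group}, there is a representation $\rho$ sending $x,y,z$ to $X,Y,Z$ and $u,w$ to $1$. Fix an integral class $\phi=(a,b)$ with $b>0$ and $a,s\ne0$. From here on, group elements stand for their images under $t^\phi\rho$, so that
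\[
x=t^bX,\quad y=t^bY,\quad z=t^bZ,\quad u=t^a,\quad w=1 .
\]
Define
\begin{align*}
T_i&=(-1)^{n_i}\alt{v_i,v_i'}{n_i}=(-1)^{n_i}\alt{v_i',v_i}{n_i},\\
H_i&=(1-v_i)^{-1}+(1-v_i')^{-1}-1=(1-v_i)^{-1}(1-v_iv_i')(1-v_i')^{-1}.
\end{align*}
Explicitly, $T_1,\dots,T_4$ are $-t^{n_1b}\Gamma_1$, $t^{q_1s}Y^{q_1}$, $t^{q_2s}Z^{q_2}$, $-t^{n_4b}\Gamma_4$. The pairs $(v_i,v_i')$ form a $4$-cycle, so
\begin{equation}\label{eq:cancel}
H_1-H_2+H_3-H_4=0 .
\end{equation}
Finally, let
\[
\Sigma=\sum_{i=1}^4(-1)^{i-1}H_i(1-T_i)^{-1}.
\]

\begin{lemma}\label{lem:det}
$\displaystyle W=\pm\det\Sigma\ \prod_{i=1}^4\frac{\det(1-T_i)}{\det(1-v_iv_i')}\prod_{v\in\{x,y,z,u\}}\det(1-v)$.
\end{lemma}

\begin{proof}
Consider the relator $\alt{v,v'}{n}\alt{v',v}{n}^{-1}w^{-1}$ of one column, dropping the index $i$. Let $E(v,v')=1-v'+vv'-v'vv'+\cdots$, a sum of $n$ terms. Since $w=1$, the Fox derivatives with respect to $v$, $v'$, $w$ evaluate to $E(v,v')$, $-E(v',v)$, $-1$. The fundamental formula of Fox calculus shows that
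\[
E(v,v')(1-v)=E(v',v)(1-v').
\]
Call this matrix $g$. Using both expressions for it, we get a telescoping sum:
\[
gH=E(v,v')+E(v',v)-E(v,v')(1-v)=E(v',v)+E(v,v')\,v=1-T .
\]
So $g_i$ is invertible, with $g_i^{-1}=H_i(1-T_i)^{-1}$.

Multiply the $x$, $y$, $z$ columns of $\mathcal F$ on the right by $1-x$, $1-y$, $1-z$, and multiply row $i$ on the left by $g_i^{-1}$. This produces
\[
\begin{pmatrix}
1&-1&0&-g_1^{-1}\\
0&-1&0&-g_2^{-1}\\
0&0&-1&-g_3^{-1}\\
1&0&-1&-g_4^{-1}
\end{pmatrix}.
\]
The alternating sum of the rows is $(0,0,0,-\Sigma)$, so the determinant is $\pm\det\Sigma$. Thus $W=\pm\det\Sigma\,\prod_i\det g_i\big/\prod_v\det(1-v)$. Substitute $g_i=(1-T_i)H_i^{-1}$ and the product form of $H_i$, noting that each of $x,y,z,u$ belongs to two of the pairs.
\end{proof}

\begin{lemma}\label{lem:lower}
$\|(a,b)\|_T\ge\nu(a,b)$ for all $b\ge0$.
\end{lemma}

\begin{proof}
Both sides are homogeneous and continuous, so it suffices to treat integral classes off finitely many lines. We assume that $b>0$, that $a,s\ne0$, and, if $s>0$, that $\min\{h_1,h_4\}\ne\min\{h_2,h_3\}$. Using only properties (i) and (ii), we claim that near $t=0$
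\begin{equation}\label{eq:lead}
\Sigma=t^\kappa\big(C+O(t)\big),\qquad
\kappa=\begin{cases}a^-+\min_ih_i&\text{if }s>0,\\ b&\text{if }s<0,\end{cases}
\end{equation}
with $C$ invertible. In both cases $H_1$ and $H_4$ are $1+O(t)$.

Suppose $s>0$. By \eqref{eq:cancel}, $\Sigma=\sum_i(-1)^{i-1}H_iT_i(1-T_i)^{-1}$. If $a>0$, then $H_2$ and $H_3$ are $1+O(t)$. If $a<0$, then $|a|<b$, and they are $-t^{|a|}(1+O(t))$. With $\varepsilon$ the sign of $a$, the lowest terms of the four summands are therefore $t^{a^-}$ times
\[
-t^{h_1}\Gamma_1,\qquad -\varepsilon t^{h_2}Y^{q_1},\qquad \varepsilon t^{h_3}Z^{q_2},\qquad t^{h_4}\Gamma_4 .
\]
If only one $h_i$ is smallest, $C$ is clearly invertible. Otherwise either $n_1=n_4$ and $C=\Gamma_4-\Gamma_1$, or $q_1=q_2$ and $C=\varepsilon(Z^{q_1}-Y^{q_1})$. Both are invertible by (ii).

Suppose $s<0$, so that $a<-b$. For $i=2,3$ we have $H_i=O(t^b)$ and $(1-T_i)^{-1}=O(t)$. Also $T_1$ and $T_4$ are $O(t^{b+1})$. Hence, modulo $t^{b+1}$,
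\[
\Sigma\equiv H_1-H_4=(1-y)^{-1}-(1-z)^{-1}\equiv t^b(Y-Z),
\]
and (ii) applies again. This proves \eqref{eq:lead}.

Next replace $X,Y,Z,t$ by their inverses. This inverts $x,y,z,u$ and each $T_i$. Since $(1-A^{-1})^{-1}=1-(1-A)^{-1}$, it changes $H_i(1-T_i)^{-1}$ into $H_i(1-T_i)^{-1}-H_i$, so by \eqref{eq:cancel} it leaves $\Sigma$ unchanged. In other words, $\Sigma(1/t)$ is the matrix $\Sigma(t)$ built from $X^{-1},Y^{-1},Z^{-1}$, and so it also has the form \eqref{eq:lead}. We conclude that $\det\Sigma\ne0$ and $\deg\det\Sigma=-4\kappa$.

Theorem~\ref{thm:FK}, Lemma~\ref{lem:det} and \eqref{eq:deg} now give
\[
\|\phi\|_T\ge-2\kappa+(2R-2)b+(m-2)|s|+3b+|a| .
\]
The right side is $\nu(a,b)$: for $s>0$ use $|a|-2a^-=s-b$, and for $s<0$ use $|a|=b+|s|$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Regard the points $p_j$ as linear functions of $\phi$. In the coordinates $s,b$ they are
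\[
\begin{array}{ll}
p_1=(q_B-q_S-1)s+2Rb, & p_2=(m-3)s+2(r_B-r_S)b,\\
p_3=(m-1)s+2(r_B-r_S-1)b,\quad & p_4=(m-1)s-2Rb .
\end{array}
\]
For $s,b\ge0$ we have $\min_ih_i=\min\{q_Ss,\ s+2r_Sb,\ (2r_S+1)b\}$, and the three entries correspond to $p_1,p_2,p_3$ in that order. Thus \eqref{eq:nu} reads
\begin{equation}\label{eq:max}
\nu=\max\{p_1,p_2,p_3\}\ \text{ for } s,b\ge0,\qquad \nu=-p_4\ \text{ for } s\le0\le b .
\end{equation}
If $m=2$, then $q_S=1$ and $p_2$ may be dropped from the maximum.

On the first cone $\nu\ge\max\{p_1,p_3\}\ge\max\{4b-s,\ s-2b\}$, which is positive away from the origin. On the second, $\nu$ is visibly positive away from the origin. So Lemma~\ref{lem:lower} shows that the norm is nondegenerate, Lemma~\ref{lem:upper} applies, and $\|\cdot\|_T=\nu$ for $b\ge0$.

By \eqref{eq:max} and symmetry, the norm agrees at every point with one of the functions listed in the theorem. It remains to see that none of them ever exceeds the norm. Each of $p_1$, $p_3$, $-p_4$ equals the norm on an open set, namely where $0<s\ll b$, where $0<b\ll s$, and where $s<0<b$. Convexity and symmetry then give $|p_j|\le\|\cdot\|_T$ everywhere for $j=1,3,4$. If $m\ge3$ and $b\ge0$, then
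\[
|p_2|\le(m-3)|s|+2(r_B-r_S)b\le\nu ,
\]
where the second inequality follows from \eqref{eq:max} for $s\ge0$ and from \eqref{eq:nu} for $s\le0$. Hence the norm is the maximum of the listed functions, and $B_T^*$ is their convex hull.
\end{proof}

\end{document}
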